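\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=1in,bottom=1in,left=1.1in,right=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ZT}{\mathbb{Z}/2}
\newcommand{\MI}{\mathcal{I}}
\newcommand{\MA}{\mathcal{A}}
\newcommand{\MS}{\mathcal{S}}
\newcommand{\MH}{\mathcal{H}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\pa}{\partial}
\newcommand{\la}{\lessapprox}
\newcommand{\half}{\frac12}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

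\title{Metric perturbations and generic nondegeneracy of $\ZT$-harmonic 1-forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study arbitrary degenerate $\ZT$-harmonic $1$-forms with smooth singular set. We show that every small change of the leading coefficient is produced by a perturbation of the metric which keeps the singular set and the cohomology class fixed. In dimension three this removes every degeneracy, and in higher dimensions it determines which degeneracies can be removed. We then prove that for a generic metric on a closed manifold of dimension at least four, every $\ZT$-harmonic $1$-form with smooth singular set is nondegenerate. In dimension three we bound the number of degenerate points by the rank of the periods.
\end{abstract}
\maketitle

\section{Introduction}

Taubes \cite{Tau13} discovered that divergent sequences of flat $\mathrm{SL}_2(\C)$ connections on a $3$-manifold give rise, after rescaling, to harmonic $1$-forms defined only up to sign. These $\ZT$-harmonic $1$-forms also describe branched deformations of special Lagrangians \cite{He23}. Their deformation theory \cite{Don,Par,Sun} rests on a nondegeneracy condition along the singular set. The subject of this paper is how restrictive that condition is.

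Throughout, $M$ is a closed connected manifold of dimension $n\ge3$, and $\Sigma\subset M$ is a nonempty, compact, smooth, co-oriented submanifold of codimension two with normal bundle $N$. Let $\MI\to M\setminus\Sigma$ be a flat Euclidean line bundle with monodromy $-1$ around $\Sigma$. A \emph{$\ZT$-harmonic $1$-form} on $(M,g)$ is a triple $(\Sigma,\MI,\omega)$, where $\omega\ne0$ is a closed and co-closed $\MI$-valued $1$-form whose norm extends continuously over $\Sigma$. In terms of a coordinate $t$ along $\Sigma$ and a complex normal coordinate $z$,
\[
\omega=du,\qquad u=\Re\bigl(B(t)z^{3/2}\bigr)+O(|z|^{5/2}),\qquad B=B(\omega)\in\Gamma(N^{-3/2}).
\]
The form has a class $[\omega]$ in the anti-invariant cohomology $H^1_-(\widehat M)$ of the double cover defined by $\MI$.

\begin{definition}
The form $\omega$ is \emph{nondegenerate} if $B$ has no zeros. Its \emph{period rank} $\varrho(\omega)\ge1$ is the dimension over $\mathbb Q$ of the span of its periods on $\widehat M$.
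\end{definition}

Donaldson \cite{Don} proved that nondegenerate forms persist when the metric and the class are varied. He and Salm \cite{HS} asked the first of the following two questions. The second is its natural strengthening.

\begin{question}\label{q:main}
Can a degenerate $\ZT$-harmonic $1$-form be made nondegenerate by perturbing the metric? Are all $\ZT$-harmonic $1$-forms of a generic metric nondegenerate?
\end{question}

The main theorem of \cite{HS} answers the first question positively when $N^{-3/2}$ is trivial and $\omega$ is \emph{$\vec k$-nondegenerate}. This means that on each component of $\Sigma$, the first coefficient of $u$ which is not identically zero has no zeros at all. Their Nash--Moser argument needs a polynomial lower bound for $|\omega|$ on a punctured neighbourhood of $\Sigma$. Chen, He and Yan \cite{CHY} treat $\vec k$-nondegenerate forms by splitting $\Sigma$ into parallel copies, under further topological assumptions. Neither result covers the simplest degeneracy $d\Re(t\,z^{3/2})$, where ordinary zeros of $\omega$ run into $\Sigma$. We know of no earlier result on the second question. The transversality theorems of Honda \cite{Hon} and Chen \cite{Chen} concern ordinary zeros.

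Our first theorem makes no assumption on the degeneracy.

\begin{theorem}\label{thm:flex}
Let $(\Sigma,\MI,\omega_0)$ be a $\ZT$-harmonic $1$-form on $(M,g_0)$, and let $\mathcal U$ be a neighbourhood of $\Sigma$. Let $\widetilde B_s$, $s\in[0,1]$, be a smooth path in $\Gamma(N^{-3/2})$ with $\widetilde B_0=B(\omega_0)$. Then for some $s_0>0$ there is a smooth family of metrics $g_s$ and $\ZT$-harmonic $1$-forms $(\Sigma,\MI,\omega_s)$ on $(M,g_s)$, $s\in[0,s_0)$, starting at $(g_0,\omega_0)$, such that:
\begin{itemize}
\item[(i)] $B(\omega_s)=\widetilde B_s$ and $[\omega_s]=[\omega_0]$;
\item[(ii)] $g_s-g_0$ is supported in $\mathcal U$ and vanishes to infinite order along $\Sigma$.
\end{itemize}
\end{theorem}

The theorem of \cite{HS} follows by adding $s$ times a nowhere vanishing section to $B$ on the components where $B\equiv0$. More generally we get a complete answer to the first question. Here a sequence of forms is said to converge if the metrics and singular sets converge in $C^\infty$ and the classes converge.

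\begin{corollary}\label{cor:main}
\begin{itemize}
\item[(i)] A $\ZT$-harmonic $1$-form is a limit of nondegenerate ones if and only if $B$ is a $C^\infty$ limit of nowhere vanishing sections.
\item[(ii)] If $n=3$, then for every $\omega_0$ there is a family as in Theorem~\ref{thm:flex} with $\omega_s$ nondegenerate for all $s>0$.
\item[(iii)] For every $n\ge4$ there is a $\ZT$-harmonic $1$-form with trivial $N^{-3/2}$ which is not a limit of nondegenerate ones.
\end{itemize}
\end{corollary}

So in dimension four and above some degeneracies cannot be removed by deforming the form. Our second theorem shows that such forms cease to exist when the metric is perturbed.

\begin{theorem}\label{thm:generic}
There is a residual set of smooth metrics on $M$ for which every $\ZT$-harmonic $1$-form $(\Sigma,\MI,\omega)$ has the following property.
\begin{itemize}
\item[(i)] If $n\ge4$, then $\omega$ is nondegenerate. In particular $N^{-3/2}$ is trivial.
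\item[(ii)] If $n=3$, then $B$ has finitely many zeros, all of finite order, and the sum of their orders is less than $\varrho(\omega)/2$. In particular $\omega$ is nondegenerate if $\varrho(\omega)\le2$, for instance if its class is rational.
\end{itemize}
\end{theorem}

We do not know whether the bound in (ii) is optimal. Smoothness of $\Sigma$ is part of our definition, as in \cite{Don,HS}. We prove nothing about the non-smooth singular sets allowed in \cite{Tau14}, which can be very irregular \cite{CH}.

The proof of Theorem~\ref{thm:flex} starts, as in \cite{HS}, from a section which is harmonic to infinite order along $\Sigma$, and ends by solving algebraically for the metric. The latter idea goes back to Calabi \cite{Cal} and works only where the form is nonzero. The new step is to push the error onto those circles around $\Sigma$ which avoid the zeros. A frequency estimate shows that most circles do so, and an Agmon estimate \cite{Agm} then gives rapid decay of the correction. No implicit function theorem is used.

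For Theorem~\ref{thm:generic} the Sard--Smale theorem is not available, because the linearized problem need not be Fredholm at a degenerate form. We first exclude zeros of $B$ of infinite order. We prove that at such a point $\Sigma$ obeys a priori estimates of high order, and that these are incompatible with a rapidly oscillating conformal factor. This is in the spirit of the Baire category argument in \cite{Lewy}. For regularity of branch sets at points of constant frequency, see \cite{Kru}. Zeros of finite order are then handled by a dimension count, which uses Donaldson's variation formula and the linear version of Theorem~\ref{thm:flex}.

\section{\texorpdfstring{$\ZT$}{Z/2}-harmonic 1-forms near the singular set}

In this section we fix the form of the local expansions, record two elementary inequalities, and bound the vanishing order along $\Sigma$. We write $\Delta=\dv\nabla$, and $\BB_\tau$ is a ball of radius $\tau$. \emph{Flat} means vanishing to infinite order.

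\subsection{Local expansions}
Every class in $H^1_-(\widehat M)$ has a unique $L^2$ harmonic representative. Near $\Sigma$ it equals $du$ for a unique section $u$ of $\MI$; see \cite{Don} and \cite[Section 2]{HS}.

Let $\Gamma$ be a submanifold of codimension two with Fermi coordinates $(t,z)$, $z=re^{i\theta}$. Let $\MA=\MA(\Gamma)$ be the space of sections
\[
u=\Re(z^{1/2}F),\qquad F\text{ smooth},\qquad F\sim\sum_{a,b\ge0}F_{ab}(t)z^a\bar z^b,
\]
with norms $\|u\|_k=\inf\|F\|_{C^k}$. The $F_{ab}$ are determined by $u$. We put $B_j=F_{j0}$, $A=B_0$ and $B=B_1$. At a point of $\Gamma$, a section in $\MA$ has a Taylor expansion in the \emph{monomials} $\Re(c\,t^\alpha z^{a+1/2}\bar z^b)$, whose \emph{degrees} $|\alpha|+a+b+\half$ are never integers.

\begin{lemma}\label{lem:exp}
Let $P=\Delta_g+q$ with $q$ a smooth function.
\begin{itemize}
\item[(a)] If $u$ is a finite energy solution of $Pu=f\in\MA$ on $\BB_1$, then $u\in\MA$. For each $j$ there is $k$ such that $\|u\|_{j}\le C(\|u\|_{L^2}+\|f\|_k)$ on $\BB_{1/2}$, where $C$ depends only on $j$ and on $C^k$ bounds for $g,q,\Gamma$.
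\item[(b)] If $Pu=0$ and $b\ge1$, then $F_{ab}$ is a linear differential expression in $B_0,\dots,B_{a+b-1}$.
\item[(c)] For any prescribed $A$ and $B$ there is $\varphi\in\MA$ with these coefficients such that $P\varphi$ is flat along $\Gamma$. For a smooth compact family of data, $\varphi$ can be chosen to vary smoothly and to vanish when the data do.
\end{itemize}
\end{lemma}

\begin{proof}
The Gauss lemma gives $\bar z\,g(dz,dz)+z\,g(dz,d\bar z)=2z$, so the Taylor series of $g(dz,dz)$ in $(z,\bar z)$ is divisible by $z$. Hence, up to flat terms,
\[
z^{1/2}P(z^{1/2}F)=4\bigl(z\pa_z+\tfrac12\bigr)\pa_{\bar z}F+P'F,
\]
where $P'$ has smooth coefficients and does not lower the degree in $(z,\bar z)$. The first term sends $z^a\bar z^{b+1}$ to a nonzero multiple of $z^a\bar z^b$. So the equation determines the $F_{ab}$ with $b\ge1$ recursively and leaves the $B_j$ free. This gives (b), and Borel's lemma gives (c), as in \cite[Section 3]{HS}. The existence of a polyhomogeneous expansion in (a), with estimates involving finitely many derivatives of the data at each order, is the regularity theory of \cite[Section 2]{Don} and \cite{Maz}. No logarithms occur, because the recursion above is always solvable.
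\end{proof}

An $L^2$ harmonic form is $\ZT$-harmonic exactly when $A=0$. By scaling, (a) has the following consequence. If $Pu=0$ and $|u|\le\eta$ on $\BB_\tau$, and the rescaled data are bounded in $C^\infty$, then
\begin{equation}\label{eq:cauchy}
\text{the Taylor coefficients of $u$ of degree $j$ are at most }C_j\,\eta\,\tau^{-j},
\end{equation}
and the terms of degree less than $j$ approximate $u$ within $C_j\eta(|x|/\tau)^j$ on $\BB_{\tau/2}$. We also use Kato's inequality $\Delta|u|\ge-|q||u|-|Pu|$. It holds weakly across $\Gamma$, which has zero capacity, so the maximum principle applies to $|u|$ on small balls.

\subsection{Two elementary inequalities}

\begin{lemma}\label{lem:elem}
\begin{itemize}
\item[(a)] If $\|f\|_{C^k}\le\Lambda$ and $|f|\le\eta\le1$ on $\BB_1$, then $|\nabla^if|\le C\eta^{1-i/k}$ on $\BB_{1/2}$ for $i<k$. If instead $f\in\MA$ and $\|f\|_k\le\Lambda$, then $|\nabla^iF_{ab}|\le C\eta^{1-(i+a+b+1/2)/k}$ for $i+a+b<k$.
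\item[(b)] Let $b,f$ be complex functions on $\BB_\delta$, $\delta\le1$, with $C^k$ norms at most $\Lambda$. If $\sum_{i\le m}|\nabla^ib(0)|\ge1/\Lambda$ with $m<k$, then $\delta^m\sup|f|\le C(\sup|bf|+\delta^k)$.
\end{itemize}
\end{lemma}

\begin{proof}
On a ball of radius $\delta$, replace each function by its Taylor polynomial, with error $O(\delta^k)$. For (a), take $\delta$ comparable to $\eta^{1/k}$ and use the equivalence of norms in finite dimensions. For (b), polynomials of degree less than $k$ satisfy $\sup|b|\sup|f|\le C\sup|bf|$ on every ball, by compactness and scaling. The Taylor polynomial of $b$ has supremum at least $\delta^m/C$.
\end{proof}

\subsection{The vanishing order}
Let $du$ be a $\ZT$-harmonic $1$-form near $\Sigma$. Let $\varphi_s\in\MA(\Sigma)$ be a smooth family with $\varphi_0=0$, $A(\varphi_s)=0$ and $f_s=\Delta\varphi_s$ flat along $\Sigma$. Put $w_s=u+\varphi_s$. For geodesic balls centred at $p\in\Sigma$ define
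\[
H(\rho)=\rho^{1-n}\int_{\pa\BB_\rho}w_s^2,\qquad D(\rho)=\rho^{2-n}\int_{\BB_\rho}|\nabla w_s|^2 .
\]
The next lemma is the monotonicity of Almgren's frequency, as in \cite{GL,Tau14}, with a flat error term.

\begin{lemma}\label{lem:freq}
There are $s_1,\rho_0,C>0$ and an integer $K\ge2$ such that for all $s\le s_1$, $p\in\Sigma$ and $\rho\le\rho_0$,
\[
H\ge\rho^K/C,\qquad D\le CH,\qquad|\rho H'|\le CH .
\]
In particular, at each point of $\Sigma$ some coefficient $B_j$ of $u$ is not flat.
\end{lemma}

\begin{proof}
Fix a small $\rho_0$. If $H(\rho_0)=0$ for $s=0$, then $u$ vanishes on a ball, contrary to unique continuation. By compactness, $H(\rho_0)\ge h_0>0$ and $D(\rho_0)/H(\rho_0)$ is bounded, uniformly for $p\in\Sigma$ and small $s$.

Let $\pa_\rho$ be the radial derivative, $I=\rho^{2-n}\int_{\pa\BB_\rho}w_s\pa_\rho w_s$ and $\eta=\sup r^{-K}|f_s|$. Since $w_s=O(r^{3/2})$ and $\nabla w_s=O(r^{1/2})$, the Green and Rellich identities have no contribution from $\Sigma$. They give
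\begin{gather*}
I=D+O(\eta\rho^{K+2}),\qquad H'=2I/\rho+O(\rho)H,\\
D'=2\rho^{2-n}\int_{\pa\BB_\rho}(\pa_\rho w_s)^2+O(\rho)D+O(\eta\rho^{K+2}),
\end{gather*}
with constants independent of $K$. Put $\mathcal F=D/H$. By Cauchy--Schwarz,
\[
\mathcal F'\ge\frac{2I(I-D)}{\rho H^2}-C\rho\mathcal F-\frac{C\eta\rho^{K+2}}H .
\]
Suppose that $H\ge c\rho^K$ on an interval $[\rho_1,\rho_0]$ and that $\eta\le c$. Then $\mathcal F'\ge-C\rho(\mathcal F+1)$ there, so $\mathcal F\le\mathcal F_1$ with $\mathcal F_1$ independent of $K$ and $c$. Also $(\log H)'=2\mathcal F/\rho+O(\rho)$, so $H\ge c_0\rho^{2\mathcal F_1}$ with $c_0>0$ independent of $K$ and $c$. Choose $K\ge2\mathcal F_1$ and $c=\min(c_0,h_0)/2$, and then $s_1$ so small that $\eta\le c$. By continuity the estimates hold on all of $(0,\rho_0]$. The last assertion follows from Lemma~\ref{lem:exp}(b).
\end{proof}

\section{Metric perturbations with fixed singular set}

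In this section we prove Theorem~\ref{thm:flex} and Corollary~\ref{cor:main}. All norms refer to $g_0$, and $r$ is the distance to $\Sigma$. Let $\MS$ be the Fr\'echet space of Schwartz sections: smooth sections $f$ of $\MI$ on $M\setminus\Sigma$ with $r^{-j}\nabla^if$ bounded for all $i,j$. We use the same word for tensors.

By Lemma~\ref{lem:exp}(c), choose $\varphi_s\in\MA$, supported in a tube around $\Sigma$, with
\[
\varphi_0=0,\qquad A(\varphi_s)=0,\qquad B(\varphi_s)=\widetilde B_s-\widetilde B_0,\qquad f_s:=\Delta\varphi_s\in\MS .
\]
Put $\alpha_s=\omega_0+d\varphi_s$, which equals $dw_s$ near $\Sigma$. Let $s_1$ and $K$ be as in Lemma~\ref{lem:freq}, and assume $s\le s_1$.

\subsection{Circles which avoid the zeros}
Each point $x$ of the tube lies on a circle $C_x$ on which $t$ and $r$ are constant. Call $x$ \emph{good} if $|\alpha_s|\ge r^K$ on all of $C_x$.

\begin{lemma}\label{lem:good}
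The proportion of the volume of $\BB_\rho(p)$ occupied by good points tends to $1$ as $\rho\to0$, uniformly in $p\in\Sigma$ and $s$.
\end{lemma}

\begin{proof}
Take sequences $p_i$, $s_i$ and $\rho_i\to0$. In Fermi coordinates centred at $p_i$, put $W_i(y)=w_{s_i}(\rho_iy)/H(\rho_i)^{1/2}$. By Lemma~\ref{lem:freq}, the $W_i$ are bounded in $W^{1,2}$ on every ball, their $L^2$ norms on $\BB_2$ are bounded below, and their Laplacians tend to zero with all derivatives. So a subsequence converges, smoothly away from the axis $\{z=0\}$, to a Euclidean harmonic section $W\neq0$. Because of the monodromy, $W$ is not locally constant.

The critical set of $W$ has dimension at most $n-2$. Indeed, at a critical point some derivative of $W$ has a nonzero trace-free Hessian, of rank at least two, while all lower derivatives of $\nabla W$ vanish. Hence the union of the circles through critical points has measure zero. Outside a set of arbitrarily small volume in $\BB_2$, we therefore have $r\ge c$ and $|\nabla W|\ge2c$ on whole circles, for some $c>0$. On the corresponding circles in $\BB_{\rho_i}(p_i)$ and for large $i$,
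\[
|\alpha_{s_i}|\ge c\,H(\rho_i)^{1/2}/\rho_i\ge\rho_i^K\ge r^K.\qedhere
\]
\end{proof}

Let $\zeta\colon[0,\infty]\to[0,1]$ be smooth, equal to $1$ on $[0,1]$ and $0$ on $[2,\infty]$. Choose a small $r_1$ with $\{r\le2r_1\}\subset\mathcal U$, and define
\[
\chi_s(x)=\zeta(r/r_1)\;\zeta\Bigl(\frac{r^{2K}}{2\pi}\int_{C_x}|\alpha_s|^{-2}\,d\theta\Bigr),\qquad V_s=r^{-3}\chi_s .
\]
Then $\chi_s$ is constant on circles, and it equals $1$ at good points with $r\le r_1$. Since $|\alpha_s|$ is bounded and uniformly Lipschitz in $\theta$, the integral is at least $c/\min_{C_x}|\alpha_s|$. Consequently
\begin{equation}\label{eq:lower}
|\alpha_s|\ge c\,r^{2K}\quad\text{on }\supp\chi_s .
\end{equation}
It follows that $V_s$ is smooth on $M\setminus\Sigma$, and that each of its derivatives in $(s,x)$ is bounded by a power of $r^{-1}$.

\subsection{Moving the error onto good circles}

\begin{proposition}\label{prop:solve}
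For $f\in\MS$ there are $v\in\MS$ and an $\MI$-valued Schwartz vector field $X$, supported in $\supp\chi_s$, such that
\[
\Delta v+f=\dv X .
\]
They depend linearly on $f$, and smoothly on $s$ when $f$ does.
\end{proposition}

\begin{proof}
Put $E_s(\xi)=\int|\nabla\xi|^2+V_s\xi^2$ for $\xi\in C_c^\infty(M\setminus\Sigma;\MI)$.

\emph{Step 1: Hardy inequalities.} Sections of $\MI$ are antiperiodic on circles, so $\int\xi^2d\theta\le4\int(\pa_\theta\xi)^2d\theta$. Together with the Poincar\'e inequality away from $\Sigma$, this gives $\int\xi^2/r^2\le CE_s(\xi)$. We claim that for each $\Lambda$ there is $\rho>0$, independent of $s$, with
\begin{equation}\label{eq:hardy}
\Lambda\int_{r<\rho}\xi^2/r^2\le E_s(\xi).
\end{equation}
Cover $\{r<\rho\}$, with bounded overlap, by balls $Q$ of radius one tenth of the distance from their centre to $\Sigma$. By Lemma~\ref{lem:good}, $\chi_s=1$ on all but a proportion $\epsilon$ of $Q$, where $\epsilon\to0$ as $\rho\to0$. The H\"older and Sobolev inequalities give
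\[
\int_Q\xi^2\le C\epsilon^{2/n}\int_Q\bigl(r^2|\nabla\xi|^2+\xi^2\bigr)+\int_Qr^3V_s\xi^2 .
\]
Absorb the second term on the right, divide by $r^2$ and sum over $Q$. This proves \eqref{eq:hardy}.

\emph{Step 2: Decay.} Let $v=G_sf$ be the solution of $(-\Delta+V_s)v=f$ in the completion defined by $E_s$. Then $\|v\|_{L^2}\le C\|f\|_{L^2}$. Testing with $\psi^2v$, where $\psi=\max(r,\delta)^{-j}$, gives
\[
E_s(\psi v)\le\int\psi^2fv+j^2\int\psi^2v^2/r^2 .
\]
By \eqref{eq:hardy} with $\Lambda=2j^2$, the last term is at most $\half E_s(\psi v)+C_j\|v\|_{L^2}^2$. Letting $\delta\to0$, we find $\|r^{-j}v\|_{L^2}\le C_j\|r^{-j}f\|_{L^2}$ for every $j$. Interior estimates on the balls $Q$ lose only powers of $r$. So $G_s$ maps $\MS$ to $\MS$, with bounds uniform in $s$. Multiplication by $V_s$ is a smooth family of operators on $\MS$, and $G_s-G_{s'}=G_s(V_{s'}-V_s)G_{s'}$. Hence $G_s$ is smooth in $s$.

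\emph{Step 3: Integration around circles.} We have $\Delta v+f=V_sv$. Write the volume form as $J\,dt\,dr\,d\theta$ and set
\[
X=-\frac1{2J}\Bigl(\int_\theta^{\theta+2\pi}JV_sv\,d\theta'\Bigr)\pa_\theta .
\]
The integrand is antiperiodic, so $\dv X=V_sv$. The field $X$ is Schwartz. It is supported in $\supp\chi_s$, because this set is a union of circles.
\end{proof}

\subsection{The perturbed metric}
We identify vectors and covectors using $g_0$. Where $\omega\ne0$, the symmetric endomorphism
\[
\Theta(\omega,X)=-\frac{X\otimes\omega+\omega\otimes X}{|\omega|^2}+\frac{\langle X,\omega\rangle\,\omega\otimes\omega}{|\omega|^4}
\]
sends $\omega$ to $-X$; compare \cite[Section 3.1]{HS}. The signs of $\omega$ and $X$ cancel, so $\Theta$ is single-valued. For small symmetric $\Theta$, the metric
\[
g_\Theta=\det(1+\Theta)^{1/(n-2)}\,g_0\bigl((1+\Theta)^{-1}\cdot,\cdot\bigr)
\]
satisfies $\sqrt{\det g_\Theta}\,g_\Theta^{-1}=\sqrt{\det g_0}\,(1+\Theta)g_0^{-1}$. So $\omega$ is co-closed for $g_\Theta$ if and only if $\dv((1+\Theta)\omega)=0$.

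\begin{proof}[Proof of Theorem~\ref{thm:flex}]
Apply Proposition~\ref{prop:solve} to $f_s$. This gives smooth families $v_s,X_s$ which vanish at $s=0$. Put $\omega_s=\alpha_s+dv_s$. Then $[\omega_s]=[\omega_0]$ and $\dv\omega_s=\dv X_s$. Since $|dv_s|\le Cs\,r^{2K}$, the bound \eqref{eq:lower} holds for $\omega_s$, with $c/2$ in place of $c$, when $s$ is small. Therefore $\Theta_s=\Theta(\omega_s,X_s)$ extends by zero to a smooth family of tensors on $M$, flat along $\Sigma$ and supported in $\mathcal U$, with $\Theta_0=0$. Take $g_s=g_{\Theta_s}$. Then $\dv((1+\Theta_s)\omega_s)=0$. As $v_s$ and $g_s-g_0$ are flat along $\Sigma$, the coefficients of $\omega_s$ are $A=0$ and $B=\widetilde B_s$.
\end{proof}

The same construction controls the $A$-coefficient to first order. We will need this in Section~\ref{sec:finite}.

\begin{proposition}\label{prop:onto}
Let $(\Sigma,\MI,\omega_0)$ be a $\ZT$-harmonic $1$-form and let $a\in\Gamma(N^{-1/2})$. There is a variation of $g_0$, flat along $\Sigma$, under which the $A$-coefficient of the $L^2$ harmonic representative of $[\omega_0]$ has derivative $a$.
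\end{proposition}

\begin{proof}
Choose $\varphi\in\MA$ with $A(\varphi)=a$ and $\Delta\varphi\in\MS$. Apply Proposition~\ref{prop:solve} with $s=0$ and $f=\Delta\varphi$, and put $\Theta=\Theta(\omega_0,X)$. Then $\Delta(\varphi+v)+\dv(\Theta\omega_0)=0$. So $d(\varphi+v)$ is the derivative of the harmonic representative along $g_{\epsilon\Theta}$ at $\epsilon=0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
(i) The condition is necessary because $B$ depends continuously on the metric, the singular set and the class; see Theorem~\ref{thm:don} below. Conversely, a sequence converging to $B$ in $C^\infty$ has a subsequence lying on a smooth path which starts at $B$, at parameters tending to $0$. Apply Theorem~\ref{thm:flex} to this path.

(ii) We need a smooth path $\widetilde B_s$ starting at $B$ with no zeros for $s>0$. On one component of $\Sigma$, regard $B$ as a function $S^1\to\C$, and let $Z$ be the closed set where $B$ is flat. Each zero $t_i\notin Z$ is isolated, and $B=(t-t_i)^{m_i}b_i(t)$ near it, with $b_i(t_i)\neq0$. Let $c$ be the sum of the functions $\sqrt{-1}\,b_i(t_i)\psi_i(t)$, where the $\psi_i\ge0$ are bump functions with small disjoint supports and $\psi_i(t_i)=1$. Then $c$ is smooth on $S^1\setminus Z$, and $B+ac$ has no zeros there for any $a>0$. If $Z$ is empty, take $\widetilde B_s=B+sc$.

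Otherwise $S^1\setminus Z$ is a union of intervals. Let $\psi_s$ be a cutoff which vanishes within distance $s$ of $Z$ and equals $1$ beyond distance $3s$, with derivatives in $(s,t)$ bounded by powers of $s^{-1}$. For a smooth function $a(s)>0$, let $\vartheta_s$ be a smooth real argument of $B+a(s)c$ on $S^1\setminus Z$. Put
\[
\widetilde B_s=\psi_s\,(B+a(s)c)+\eta(s)(1-\psi_s)\exp(i\psi_{s/10}\vartheta_s).
\]
For $\eta(s)>0$ this has no zeros, since the two terms have the same argument wherever both are nonzero. The function $(1-\psi_s)B$ is flat at $s=0$. If first $a$ and then $\eta$ are chosen to decay fast enough, $\widetilde B_s-B$ is flat at $s=0$ as well.

(iii) By Riemann--Roch, a Riemann surface $S$ of genus at least four has a holomorphic quadratic differential with a zero $p$ of order exactly three. The real part of its square root is a $\ZT$-harmonic $1$-form on $S\times T^{n-2}$. The bundle $N^{-3/2}$ is trivial, and $B\equiv0$ on $\{p\}\times T^{n-2}$. By Theorem~\ref{thm:flex} we can change $B$ on this component to $s(\sin t_1+i\sin t_2)$ with $s>0$. This function has a transverse zero, so every nearby function has a zero. Now apply (i).
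\end{proof}

\section{Zeros of infinite order}\label{sec:flat}

In this section we prove the first half of Theorem~\ref{thm:generic}.

\begin{theorem}\label{thm:flat}
For a residual set of metrics, the coefficient $B$ of every $\ZT$-harmonic $1$-form has finite vanishing order at every point of $\Sigma$.
\end{theorem}

Suppose that $B$ is flat at $p$. By Lemma~\ref{lem:freq} there is a first index $\kappa\ge2$ such that $B_\kappa$ is not flat at $p$. Let $m\ge0$ be the vanishing order of $B_\kappa$ at $p$. We first show that finitely many derivatives of $\Sigma$ control its jets at $p$ to high order. We then show that this is incompatible with an oscillation of the metric.

\subsection{An a priori estimate}
Fix $\kappa\ge2$, $m$, $\Lambda$, integers $l\ge k$, and a $C^\infty$-bounded set of metrics $g$ on the unit ball. Call $(g,q,\Sigma,u)$ \emph{admissible} if the following hold.
\begin{itemize}
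\item $q$ is smooth and $\|q\|_{C^l}\le\Lambda$.
\item $\Sigma$ is the graph of a smooth function $\psi$ over its tangent plane at $0\in\Sigma$, and $\|\psi\|_{C^k}\le\Lambda$.
\item $u\in\MA(\Sigma)$, $|u|\le\Lambda$, $A(u)\equiv0$, and $Pu=0$ for $P=\Delta_g+q$.
\item $B_1,\dots,B_{\kappa-1}$ are flat at $0$, and $B_\kappa$ has order $m$ at $0$ with $|\nabla^mB_\kappa(0)|\ge1/\Lambda$.
\end{itemize}
Let $\psi_d$ be the Taylor polynomial of $\psi$ of degree less than $d$, and let $\Gamma_d$ be its graph. If $\Gamma$ has contact of order at least $d$ with $\Sigma$, we identify the two line bundles outside a cusp $\{r\le C|x|^d\}$. Inside the cusp, a bound on the difference of two sections means a bound on both.

\begin{proposition}\label{prop:apriori}
There are $k$ and $d_0$, depending only on $n,\kappa,m$, with the following property. Let $d\ge d_0$ and $l\ge\max(k,(\kappa+\frac14)d)$, and put
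\[
d'=\lfloor3d/2\rfloor,\qquad D_*=\lfloor(\kappa+\tfrac38)d\rfloor,\qquad\Gamma=\Gamma_{d'} .
\]
Then, uniformly over admissible data, the coefficients of $\psi_{d'}$ are bounded and:
\begin{itemize}
\item[(i)] for all small $\tau$ there is $L_\tau\in\MA(\Gamma)$ on $\BB_\tau$ with $PL_\tau=0$ and $|u-L_\tau|\le C\tau^{D_*}$;
\item[(ii)] if $T\in\MA(\Gamma)$ is a sum of monomials of degree less than $D_*$ and $u-T=O(|x|^{D_*})$, then $T$ has no term $t^\alpha z^{1/2}$.
\end{itemize}
\end{proposition}

The point is that $D_*$ can be much larger than $l$, while $k$ stays fixed.

\begin{proof}
Consider the following statement, with a uniform constant $C$:
\begin{equation}\tag{$S_d$}
\psi_d\text{ has bounded coefficients},\quad|\psi-\psi_d|\le C|t|^d,\quad|B_j|\le C|t|^{d(\kappa-j)}\ \ (1\le j<\kappa).
\end{equation}
By Lemma~\ref{lem:exp}(a) and flatness, $(S_{d_0})$ holds once $k$ is large compared with $d_0$. We assume $(S_d)$ and $l\ge(\kappa+\frac14)d$, and prove both the conclusion for $d$ and $(S_{d+1})$. The proposition then follows by induction.

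We work on balls about $0$ of radius comparable to $\tau$, shrinking them finitely many times, and put
\[
\lambda=\tau^d,\qquad\gamma=\frac1{4\kappa},\qquad R=\lambda^{1-\gamma}.
\]
Note that $R^{\kappa+3/2}\le\lambda^{\kappa+1}$. We write $X\la Y$ if $|X|\le C\lambda^{-\beta}Y$, where $\beta$ can be made as small as we wish, in terms of $n,\kappa,m$, by taking $k$ and $d_0$ large. The constant $C$ may depend on $d$ and $l$. Such factors absorb logarithms, fixed powers of $\tau^{-1}=\lambda^{-1/d}$, and the losses in Lemma~\ref{lem:elem}(a).

\emph{Step 1: The section $u$ near $\Sigma$.} By $(S_d)$ and interpolation, $B_j\la\lambda^{\kappa-j}$, together with any fixed number of derivatives. By Lemma~\ref{lem:exp}(b), $F_{ab}\la\lambda^{\kappa-a-b+1}$ when $b\ge1$ and $a+b\le\kappa$. If $y$ is the normal coordinate of $\Sigma$, it follows that
\begin{equation}\label{eq:uslice}
u-\Re\sum_{j=1}^\kappa B_j\,y^{j+1/2}\la\lambda^{\kappa+1}\qquad(|y|\le R).
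\end{equation}
In particular $u\la\lambda^{\kappa+1/2}$ where $|y|\le C\lambda$.

\emph{Step 2: Harmonic replacement.} In Steps 2--4, $\Gamma=\Gamma_e$ with $e\in\{d,d'\}$, and we assume that $\psi_e$ has bounded coefficients. This is known for $e=d$, and Step 4 will prove it for $e=d'$. Use the Fermi coordinates $(t,z)$ of $\Gamma$. Then $\Sigma=\{z=w(t)\}$, with $|w|\le C_0\lambda$ on $\BB_{2\tau}$.

Let $\chi$ be a cutoff which is $0$ for $r\le2C_0\lambda$ and $1$ for $r\ge3C_0\lambda$. Let $L_\tau\in\MA(\Gamma)$ solve $PL_\tau=0$ on $\BB_\tau$ with the boundary values of $\chi u$. The section $P(\chi u)$ is supported in $\{r\le3C_0\lambda\}$, and $P(\chi u)\la\lambda^{\kappa-3/2}$ by Step 1 and interior estimates. The Newtonian potential of this tube is $O(\lambda^2|\log\lambda|)$. Kato's inequality now gives
\begin{equation}\label{eq:replace}
u-L_\tau\la\lambda^{\kappa+1/2}.
\end{equation}
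For $e=d'$ and $\beta\le\frac18$, this is (i).

\emph{Step 3: A polynomial approximation.} Put $D=\lfloor(\kappa+\frac14)d\rfloor\le l$. Replace $q$ by its Taylor polynomial of degree less than $l$, and let $L'_\tau$ solve the new equation with the boundary values of $L_\tau$. Then $|L_\tau'-L_\tau|\le C\tau^{l+2}$, so $|L'_\tau-L'_{2\tau}|\le C\tau^D$. The new operator is bounded in $C^\infty$. By \eqref{eq:cauchy}, the coefficients of degree $j$ of $L'_\tau-L'_{2\tau}$ are at most $C\tau^{D-j}$. No degree equals $D$, so we may sum over dyadic scales. We obtain a sum $T$ of monomials of degree less than $D$, with bounded coefficients, such that
\begin{equation}\label{eq:T}
|u-T|\le C|x|^D .
\end{equation}

\emph{Step 4: The formal expansion.} Here we use that $\Sigma$ is smooth, but we use no bounds. Write $u(t,z)=\hat u(t,z-w(t))$, where $\hat u\sim\sum_jr^{j+1/2}\hat u_j(t,\theta)$. The $\hat u_j$ with $j<\kappa$ are flat at $t=0$. Since $w=O(|t|^e)$, for a suitable normal frame of $\Sigma$ we have
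\[
\hat u_\kappa=\Re\bigl(B_\kappa e^{i(\kappa+1/2)\theta}\bigr)+O(|t|^{e-1}).
\]
On a cone $\{r\ge c|x|\}$, the expansion of $u$ at $0$ into homogeneous terms is obtained from the series $\sum_i(-w\cdot\nabla_z)^i\hat u/i!$. By \eqref{eq:T}, $T=\sum_jr^{j+1/2}T_j(t,\theta)$ is its part of degree less than $D$. Each factor $w\cdot\nabla_z$ lowers the power of $r$ by one and raises the order in $t$ by at least $e$. So, in total degree less than $D$, we have the identities of Taylor series
\begin{equation}\label{eq:formal}
\begin{aligned}
T_j&=O(|t|^{e(\kappa-j)})\qquad(0\le j<\kappa),\\
T_\kappa&=\Re\bigl(B_\kappa e^{i(\kappa+1/2)\theta}\bigr)+O(|t|^{e-1}),\\
T_{\kappa-1}&=-(\kappa+\tfrac12)\Re\bigl(B_\kappa w\,e^{i(\kappa-1/2)\theta}\bigr)+O(|t|^{2e-1}).
\end{aligned}
\end{equation}

Take $e=d$. As $\kappa\ge2$, we have $D\ge\frac94d-1$. So for large $d$, \eqref{eq:formal} bounds the Taylor coefficients of $B_\kappa$ up to order $d-2$, and those of $B_\kappa w$ up to order $d'+m$. Multiplication by the leading homogeneous part of $B_\kappa$ is injective on polynomials, with a uniform lower bound. Solving degree by degree bounds the coefficients of $w$ of order less than $d'$. This uses $B_\kappa$ only up to order $m+d'-d\le d-2$. Hence $\psi_{d'}$ has bounded coefficients.

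From now on $e=d'$. The first line of \eqref{eq:formal} holds equally for the $T$ in (ii), in total degree less than $D_*$. Since $\kappa d'\ge D_*$, this proves (ii).

\emph{Step 5: Comparison on a normal circle.} By \eqref{eq:replace} and \eqref{eq:T}, $L_\tau-T\la\lambda^{\kappa+1/4}$. Apply Lemma~\ref{lem:elem}(a) on the rescaled ball, and use the first line of \eqref{eq:formal}. The coefficients of $L_\tau$ with $a+b=j<\kappa$ then satisfy $F_{ab}\la\lambda^{\kappa-j+1/4}$. By Lemma~\ref{lem:exp}(b), those with $a+b=\kappa$ and $b\ge1$ satisfy $F_{ab}\la\lambda^{5/4}$. Put $\hat B=B_\kappa(L_\tau)$, so that $\hat B,\nabla\hat B\la1$. Since $\gamma\kappa=\frac14$,
\begin{equation}\label{eq:Lslice}
L_\tau-\Re\bigl(\hat Bz^{\kappa+1/2}\bigr)\la\lambda^{\kappa+1/2}\qquad(r\le2R).
\end{equation}

Fix a point $(t,w)$ of $\Sigma$. Interpolation gives $\nabla w\la\lambda$. So the point with normal coordinate $y$, $|y|=R$, has $\Gamma$-coordinates $(t,w+y)$, up to an error $\la R^2$. Combining \eqref{eq:uslice}, \eqref{eq:replace} and \eqref{eq:Lslice}, we get
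\[
\Re\sum_{j=1}^\kappa B_j\,y^{j+1/2}-\Re\bigl(\hat B(y+w)^{\kappa+1/2}\bigr)\la\lambda^{\kappa+1/2}\qquad(|y|=R).
\]
Expand the second term in powers of $w/y$. The negative powers of $y$ contribute $\la\lambda^{\kappa+1/2}$. Taking the Fourier coefficient of frequency $j+\half$ gives
\begin{equation}\label{eq:fourier}
B_j-\binom{\kappa+\half}{\kappa-j}\hat B\,w^{\kappa-j}\la\lambda^{\kappa+1/2}R^{-j-1/2}\le\lambda^{\kappa-j+\gamma/2}\qquad(0\le j\le\kappa).
\end{equation}
Recall that $B_0=0$. The cases $j=0$ and $j=\kappa$ together yield $B_\kappa w^\kappa\la\lambda^{\kappa+\gamma/2}$.

\emph{Step 6: The improved decay.} The functions $B_\kappa$ and $w^\kappa$ are bounded in $C^{k_1}$, where $k_1\to\infty$ with $k$. The $m$-jet of $B_\kappa$ is bounded below near $0$. Apply Lemma~\ref{lem:elem}(b) on balls of radius $\min(\lambda^{(\kappa+1)/k_1},\tau/100)$. It gives $w^\kappa\la\lambda^{\kappa+\gamma/2}$. With \eqref{eq:fourier}, we obtain
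\[
w\la\lambda^{1+1/(8\kappa^2)},\qquad B_j\la\lambda^{(\kappa-j)(1+1/(8\kappa^2))}\quad(1\le j<\kappa).
\]
If $\beta\le1/(16\kappa^2)$ and $d\ge16\kappa^2$, this implies $(S_{d+1})$.
\end{proof}

\subsection{The response to a plane wave}
On Euclidean $\R^{n-2}\times\C$, define
\[
\Pi f(t,r)=\frac{r^{1/2}}\pi\int_0^{2\pi}f\,e^{-i\theta/2}\,d\theta .
\]
Then $\Pi\Delta=(\pa_r^2+\Delta_t)\Pi$, as in \cite[Section 2.1]{Don}. For $f\in\MA$ we have $\Pi f(t,0)=0$ and $\pa_r\Pi f(t,0)=A(f)$.

Let $U\in\MA$ be nonzero, harmonic and homogeneous of degree $\mu$. Let $\xi$ be a covector with tangential part $\xi''\ne0$ and normal part $\xi'$. Then $\Pi(e^{i\xi\cdot y}U)=e^{i\xi''\cdot t}S_\xi(t,r)$, where $S_\xi$ is a polynomial in $t$ of degree at most $\mu-\half$. There is a unique $G_\xi(t,r)$, polynomial in $t$ and of polynomial growth, with
\[
(\pa_r^2+\Delta_t)\bigl(e^{i\xi''\cdot t}G_\xi\bigr)=-e^{i\xi''\cdot t}S_\xi,\qquad G_\xi(t,0)=0 .
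\]
It is found by inverting $\pa_r^2-|\xi''|^2$ on the half-line, starting from the highest power of $t$. It satisfies $|G_\xi|\le C(1+|y|)^{\mu+1/2}$. The polynomial $a_\xi(t)=\pa_rG_\xi(t,0)$ depends continuously on $(U,\xi)$.

\begin{lemma}\label{lem:wave}
\begin{itemize}
\item[(a)] For each $U$ there is $\xi$ with $\xi''\ne0$ and $a_\xi\ne0$.
\item[(b)] If $a_\xi\ne0$, then for every $\vartheta\in\R$ and every integer $j_0\ge0$, the function
\[
A_\vartheta(t)=e^{i(\xi''\cdot t+\vartheta)}a_\xi(t)+e^{-i(\xi''\cdot t+\vartheta)}a_{-\xi}(t)
\]
has a nonzero Taylor coefficient at $0$ of some order in $[j_0,j_0+2\mu]$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) The term of $U$ of lowest order in $r$ is $\Re(b(t)z^{j+1/2})$, for some $j$ and some homogeneous polynomial $b\ne0$. All other terms have lower degree in $t$. So the part of $a_\xi$ of degree $\deg b$ is
\[
\frac1{2\pi}\int_0^\infty e^{-|\xi''|r}r^{j+1}\int_0^{2\pi}e^{i\xi'\cdot z}\bigl(b\,e^{ij\theta}+\bar b\,e^{-i(j+1)\theta}\bigr)\,d\theta\,dr .
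\]
Fix $\xi''$ and let $\xi'\to0$ along a ray. The integral is $c\,|\xi'|^jb+O(|\xi'|^{j+1})$ with $c\ne0$.

(b) On a generic line through $0$, $A_\vartheta$ is not a polynomial, and it solves a linear ODE with constant coefficients of order $2\mu+1$. If $2\mu+1$ consecutive derivatives vanished at $0$, starting at order $j_0$, then the $j_0$-th derivative would vanish identically.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:flat}}
We divide the forms for which $B$ is flat at some point $p$ into countably many families. Let $U$ be the leading homogeneous term of $u$ at $p$. Its degree satisfies $\mu\le m+\kappa+\half$. A family is specified by a coordinate chart, a compact subset of it containing $p$, the numbers $\kappa,m,\mu$, an integer $\Lambda$ and a rational covector $\xi$. We require that:
\begin{itemize}
\item $(\Sigma,u)$ obeys the admissibility bounds on the ball of radius $1/\Lambda$ about $p$, with $k$ as in Proposition~\ref{prop:apriori} and large compared with $\mu$;
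\item $|\xi''|\ge1/\Lambda$ and $\sup_{|t|\le1}|a_\xi|\ge1/\Lambda$, computed from $g(p)$, $T_p\Sigma$ and $U$.
\end{itemize}
By Lemma~\ref{lem:wave}(a), every such form belongs to some family. It suffices to show that the metrics occurring in one family form a nowhere dense set.

Suppose they are dense in an open set containing $g_0$. Take $d$ large, and put $l=\lceil(\kappa+\frac14)d\rceil$ and $\ell=l+\mu+2$. Let
\[
\phi_\rho=1+\rho^{l+2}\chi(x)\cos(\xi\cdot x/\rho),
\]
where $\chi$ is supported in the chart and equals $1$ near the compact set. As $\rho\to0$, $\phi_\rho\to1$ in $C^{l+1}$. So if $d$ is large, $\phi_\rho^{4/(n-2)}g_0$ lies in the open set for small $\rho$. By density there are metrics $g_\rho\to g_0$ in $C^\infty$ such that $\phi_\rho^{4/(n-2)}g_\rho$ carries a form $du_\rho$ of the family, with marked point $p_\rho$.

The section $u=\phi_\rho u_\rho$ solves $(\Delta_{g_\rho}+q)u=0$ with $q=-\phi_\rho^{-1}\Delta_{g_\rho}\phi_\rho$. This potential is bounded in $C^l$, and $|q|\le C\rho^l$. A conformal change multiplies the normal coordinate, to first order, by a positive function. It therefore preserves $\kappa,m,\mu$, and here it changes the $m$-jet of $B_\kappa$ and the term $U$ by factors tending to $1$. So, after moving $p_\rho$ to $0$, making a fixed dilation and enlarging $\Lambda$, the data are admissible and Proposition~\ref{prop:apriori} applies.

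Along a sequence $\rho\to0$, the inner products $g_\rho(p_\rho)$, the tangent planes and the leading terms converge. The limiting $U$ has $\xi''\neq0$ and $a_\xi\ne0$. We may also assume that
\[
\rho^{-l}q(\rho y)\to|\xi|^2\cos(\xi\cdot y+\vartheta)\quad\text{in }C^\infty_{\mathrm{loc}} .
\]
We have $|u|\le C|x|^\mu$, and $\rho^{-\mu}u(\rho y)\to U$. We take $d$ so large that $D_*>\ell+2\mu+1$.

For $f\in\MA(\Gamma)$, write $[f]_\alpha$ for the Taylor coefficient of $t^\alpha z^{1/2}$. Fix $\alpha$ such that the degree $j=|\alpha|+\half$ satisfies $\ell<j<D_*$, and fix $R\ge1$.

\emph{Scales below $R\rho$.} For $\tau\le R\rho$, the operator rescaled to $\BB_\tau$ is bounded in $C^\infty$, with bounds depending on $R$. By (i) and \eqref{eq:cauchy}, the Taylor polynomials of $L_\tau$ of degree less than $D_*$ converge along $\tau=2^{-i}R\rho$ to some $T$ with $u-T=O(|x|^{D_*})$. By (ii), $[T]_\alpha=0$. Hence
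\begin{equation}\label{eq:inner}
|[L_{R\rho}]_\alpha|\le C_R\,\rho^{D_*-j}.
\end{equation}

\emph{Scales above $R\rho$.} Let $L^0_\tau$ solve $\Delta_{g_\rho}L_\tau^0=0$ with the boundary values of $L_\tau$. Then $|L_\tau-L^0_\tau|\le C\rho^l\tau^{\mu+2}$. For $\tau\ge\rho$ it follows that $|L^0_\tau-L^0_{2\tau}|\le C\tau^\ell$. The operator $\Delta_{g_\rho}$ is bounded in $C^\infty$. Summing \eqref{eq:cauchy} over dyadic scales gives
\begin{equation}\label{eq:outer}
|[L^0_{R\rho}]_\alpha|\le C(R\rho)^{\ell-j},
\end{equation}
with $C$ independent of $R$.

\emph{The limit.} The sections $\rho^{-\ell}(L_{R\rho}-L^0_{R\rho})(\rho y)$ are bounded by $CR^{\mu+2}$ on $\BB_R$. Their Laplacians are $-\rho^{-l}q\cdot\rho^{-\mu}L_{R\rho}$, evaluated at $\rho y$, and these are locally bounded in $\MA$. By Lemma~\ref{lem:exp}(a), a subsequence converges locally in $\MA$ to a solution of
\[
\Delta f_R=-|\xi|^2\cos(\xi\cdot y+\vartheta)\,U .
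\]
By \eqref{eq:inner} and \eqref{eq:outer}, $|[f_R]_\alpha|\le CR^{\ell-j}$. The function
\[
\Pi f_R-\tfrac12|\xi|^2\bigl(e^{i(\xi''\cdot t+\vartheta)}G_\xi+e^{-i(\xi''\cdot t+\vartheta)}G_{-\xi}\bigr)
\]
is harmonic on a half-ball of radius comparable to $R$. It vanishes at $r=0$ and is bounded by $CR^{\mu+5/2}$. By odd reflection, its derivative $\pa_t^\alpha\pa_r$ at $0$ is $O(R^{\mu+2-j})$. Therefore $|\pa_t^\alpha A_\vartheta(0)|\le CR^{\ell-j}$.

Letting $R\to\infty$ shows that $\pa_t^\alpha A_\vartheta(0)=0$ whenever $\ell<|\alpha|+\half<D_*$. This contradicts Lemma~\ref{lem:wave}(b) with $j_0=\ell+\half$. \qed

\section{Zeros of finite order}\label{sec:finite}

In this section we complete the proof of Theorem~\ref{thm:generic} by a dimension count.

\subsection{Donaldson's variation formula}
Fix $(g_0,\Sigma,\MI)$. A small section $v\in\Gamma(N)$ determines a nearby submanifold $\Sigma_v$. For $g$ near $g_0$ and $\sigma\in H^1_-(\widehat M)$, consider the $L^2$ harmonic representative of $\sigma$ branched along $\Sigma_v$. We use the following results of \cite[Sections 4 and 5]{Don}, which are also recalled in \cite[Section 4.1]{HS}.

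\begin{theorem}[Donaldson]\label{thm:don}
After an identification of the normal structures, the coefficients of this form define smooth maps of Fr\'echet spaces
\[
(g,v,\sigma)\mapsto A(g,v,\sigma)\in\Gamma(N^{-1/2}),\qquad(g,v,\sigma)\mapsto B(g,v,\sigma)\in\Gamma(N^{-3/2}).
\]
At a zero of $A$, one has $D_vA\cdot w=\frac32B\,\iota(w)$. Here $\iota$ is the real automorphism of $N$, depending continuously on $(g,v)$, which converts $w$ into the normal displacement of $\Sigma_v$.
\end{theorem}

We call a zero $x=(g,v,\sigma)$ of $A$ a \emph{solution}. Given two solutions $x,x'$, write $w=v'-v$ and $\epsilon=\|g'-g\|_{C^k}+|\sigma'-\sigma|$.

\begin{lemma}\label{lem:two}
Let $x_0$ be a solution at which $B$ has finite order everywhere, and let $\nu\ge0$. There are $k$ and a neighbourhood of $x_0$ in which any two solutions satisfy
\[
\bigl\|D_{g,\sigma}A(x)(g'-g,\sigma'-\sigma)+\tfrac32B(x)\,\iota(w)\bigr\|_{C^\nu}\le C\epsilon^{3/2}.
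\]
\end{lemma}

\begin{proof}
By continuity of $DA$ and $D^2A$ and Taylor's formula, there are $k$ and a neighbourhood on which the left side is at most $C(\epsilon+\|w\|_{C^k})^2$, and its first term is $O(\epsilon)$. By compactness of $\Sigma$, there is $m$ such that $\sum_{i\le m}|\nabla^iB|$ is bounded below near $x_0$. Take $k'$ large compared with $k$ and $m$. Shrink the neighbourhood so that $B,\iota,w$ are bounded in $C^{k'}$, and so that $\epsilon$ and $\delta=\sup|w|$ are small.

Interpolation gives $\|w\|_{C^k}\le C\delta^{1-k/k'}$. Lemma~\ref{lem:elem}(b), on balls of radius $\delta^{2/k'}$, gives
\[
\delta^{1+2m/k'}\le C\bigl(\epsilon+\delta^{2-2k/k'}\bigr).
\]
The last term can be absorbed. Hence $\|w\|_{C^k}^2\le C\epsilon^{3/2}$ when $k'$ is large.
\end{proof}

\subsection{The dimension count}
A \emph{marked solution} is a solution at which $B$ has finite order everywhere, together with distinct points $p_1,\dots,p_e\in\Sigma$ at which $B$ has prescribed orders $m_1,\dots,m_e\ge1$. For $\nu\ge\max m_i$, let $Q$ be the space of $\nu$-jets of sections of $N^{-1/2}$ at these points, modulo the jets of $B\cdot\Gamma(N)$. Multiplication by $B$ is injective on formal power series, so
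\begin{equation}\label{eq:dimQ}
\dim_\R Q=2\sum_{i=1}^e\left[\binom{\nu+n-2}{n-2}-\binom{\nu-m_i+n-2}{n-2}\right].
\end{equation}
In particular the dimension is constant, and $Q$ varies continuously with the marked solution.

\begin{proposition}\label{prop:count}
Let $W\subset H^1_-(\widehat M)$ be an affine subspace with $\dim W<\dim_\R Q$. Then the metrics which carry a marked solution with $\sigma\in W$ form a meagre set.
\end{proposition}

\begin{proof}
The space of such marked solutions is separable and metrizable. So it suffices to show that each of them, $x_0$, has a neighbourhood whose metrics form a nowhere dense set.

Put $b=\dim W+1$. By Proposition~\ref{prop:onto}, there is a $b$-dimensional space $\MH$ of symmetric tensors which $D_gA(x_0)$ maps injectively into $Q$. This map stays uniformly injective at nearby marked solutions. Let $x,x'$ be two of them, and write $g'-g=h+h'$ with $h\in\MH$. Project the estimate of Lemma~\ref{lem:two} to the space $Q$ of $x$. The term $B\,\iota(w)$ drops out, and we get
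\[
|h|\le C\bigl(|\sigma'-\sigma|+\|h'\|_{C^k}+\epsilon^{3/2}\bigr).
\]
We have $\epsilon\le C(|h|+\|h'\|_{C^k}+|\sigma'-\sigma|)$, and $\epsilon$ is small. So on a small neighbourhood of $x_0$,
\begin{equation}\label{eq:lip}
|h|\le C\bigl(|\sigma'-\sigma|+\|h'\|_{C^k}\bigr).
\end{equation}

Suppose that the metrics of this neighbourhood are dense near some $g_1$. For small $\delta$, choose at least $c\,\delta^{-b}$ points $h_i$ at mutual distance at least $\delta$ in a fixed small ball of $\MH$. Choose marked solutions in the neighbourhood whose metrics are within $\delta^2$ of $g_1+h_i$ in $C^k$. By \eqref{eq:lip}, their classes are at mutual distance at least $\delta/C$. They lie in a bounded subset of $W$, so there are at most $C\delta^{-(b-1)}$ of them. This is impossible as $\delta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:generic}]
Countably many neighbourhoods as in Theorem~\ref{thm:don} cover all triples $(g,\Sigma,\MI)$. A class of period rank $\varrho$ lies in a rational subspace of dimension $\varrho$. After rescaling, it lies in a rational affine subspace $W$ of dimension $\varrho-1$. There are countably many choices of neighbourhood, $W$, $(m_i)$ and $\nu$. Remove the meagre set of Proposition~\ref{prop:count} for each choice with $\dim W<\dim_\R Q$, and remove the meagre set excluded in Theorem~\ref{thm:flat}.

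Let $\omega$ be a $\ZT$-harmonic $1$-form for one of the remaining metrics. Then $B$ has finite order everywhere, and $\dim_\R Q\le\varrho(\omega)-1$ for every choice of marked zeros and every $\nu$. If $n\ge4$, then \eqref{eq:dimQ} tends to infinity with $\nu$ as soon as there is one zero. So $B$ has no zeros. If $n=3$, the zeros are isolated and hence finite in number. Marking all of them gives $2\sum m_i=\dim_\R Q<\varrho(\omega)$.
\end{proof}

\begin{remark}
Proposition~\ref{prop:count} allows $W$ to be a single point. So in dimension three, for any prescribed countable set of classes, a generic metric has no degenerate $\ZT$-harmonic $1$-form in those classes, whatever their period ranks.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Agm} S. Agmon, \emph{Lectures on exponential decay of solutions of second-order elliptic equations}, Princeton University Press, 1982.

\bibitem{Cal} E. Calabi, \emph{An intrinsic characterization of harmonic one-forms}, Global Analysis (Papers in Honor of K. Kodaira), Univ. Tokyo Press, 1969, 101--117.

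\bibitem{Chen} J. Chen, \emph{Perturbation and pruning of nondegenerate $\mathbb Z/2$ harmonic 1-forms}, arXiv:2508.16187.

\bibitem{CH} J. Chen and S. He, \emph{Examples of $\mathbb Z/2$-harmonic 1-forms}, arXiv:2609.18915.

\bibitem{CHY} J. Chen, S. He and D. Yan, \emph{Calabi surgery for $\mathbb Z/2$ harmonic 1-forms}, arXiv:2607.24281.

\bibitem{Don} S. Donaldson, \emph{Deformations of multivalued harmonic functions}, Q. J. Math. \textbf{72} (2021), 199--235.

\bibitem{GL} N. Garofalo and F.-H. Lin, \emph{Monotonicity properties of variational integrals, $A_p$ weights and unique continuation}, Indiana Univ. Math. J. \textbf{35} (1986), 245--268.

\bibitem{He23} S. He, \emph{The branched deformations of the special Lagrangian submanifolds}, Geom. Funct. Anal. \textbf{33} (2023).

\bibitem{HS} S. He and W. A. Salm, \emph{Metric perturbations and deformations of $\vec k$-nondegenerate $\mathbb Z/2$-harmonic 1-forms}, arXiv:2603.14949.

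\bibitem{Hon} K. Honda, \emph{Transversality theorems for harmonic forms}, Rocky Mountain J. Math. \textbf{34} (2004), no.~2.

\bibitem{Kru} B. Krummel, \emph{Constant frequency and the higher regularity of branch sets}, arXiv:1410.7339.

\bibitem{Lewy} H. Lewy, \emph{An example of a smooth linear partial differential equation without solution}, Ann. of Math. \textbf{66} (1957), 155--158.

\bibitem{Maz} R. Mazzeo, \emph{Elliptic theory of differential edge operators I}, Comm. Partial Differential Equations \textbf{16} (1991), 1615--1664.

\bibitem{Par} G. J. Parker, \emph{Deformations of $\mathbb Z_2$-harmonic spinors on 3-manifolds}, arXiv:2301.06245.

\bibitem{Sun} W. Sun, \emph{Deformations of $\mathbb Z/2\mathbb Z$-harmonic 1-forms via the Banach implicit function theorem}, arXiv:2612.10440.

\bibitem{Tau13} C. H. Taubes, \emph{$\mathrm{PSL}(2;\mathbb C)$ connections on 3-manifolds with $L^2$ bounds on curvature}, Camb. J. Math. \textbf{1} (2013), 239--397.

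\bibitem{Tau14} C. H. Taubes, \emph{The zero loci of $\mathbb Z/2$ harmonic spinors in dimension 2, 3 and 4}, arXiv:1407.6206.

\end{thebibliography}

\end{document}
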